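\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\J{\mathcal J}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bH{\mathbf H}
\def\ol{\overline}
\def\pa{\partial}
\def\db{\bar\partial}
\def\w{\wedge}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\im{\operatorname{im}}

\title{The obstruction to the stability of\\ generalized K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\J_1,\J_2)$ be any generalized K\"ahler structure on a compact manifold, with underlying complex structures $I_\pm$. We show that the complete obstruction to turning small deformations of $\J_1$ and $\J_2$ into a generalized K\"ahler pair lies in $H^{0,2}(I_+)\oplus H^{0,2}(I_-)$. We deduce a stability theorem which requires neither a closed pure spinor nor an analytic family, and whose hypothesis is also necessary under a mild cohomological condition. As applications we prove stability on compact Lie groups and determine when it holds in real dimension four. Stability fails in general, even when the canonical bundle of $\J_2$ is flat and topologically trivial.
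\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Small deformations of a compact K\"ahler manifold are K\"ahler \cite{KS}. Goto \cite[Theorem 3.1]{Go1} extended this theorem to generalized K\"ahler structures $(\J_1,\J_2)$ for which $\J_2$ is defined by a global closed pure spinor: every analytic one-parameter deformation of $\J_1$ is accompanied by a deformation of $\J_2$. Cavalcanti \cite{Ca1} gave a shorter proof, which allows a closed $3$-form $H$. The hypothesis on the spinor excludes many examples, among them the compact semisimple Lie groups. For general structures, Cavalcanti \cite[Theorem 8.9]{Ca2} located a space containing the obstructions, and Gualtieri \cite{Gu4} constructed a special class of deformations from closed $2$-forms.

The aim of this paper is to find the exact obstruction and to decide how far the stability theorem extends. We call $\J_2'$ a \emph{partner} of $\J_1'$ if $(\J_1',\J_2')$ is generalized K\"ahler. We call $\J_1$ \emph{stable} if every smooth family through $\J_1$ has a smooth family of partners through $\J_2$, for small values of the parameters. A generalized K\"ahler structure determines two complex structures $I_\pm$, and we put
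\[
W=H^{0,2}(M,I_+)\oplus H^{0,2}(M,I_-).
\]
An infinitesimal deformation of $\J_1$ or $\J_2$ has a natural image in $W$. A smooth family through $\J_2$ is \emph{transversal} if its tangent space maps onto $W$. We fix a H\"older exponent $0<\alpha<1$. Our first result has no hypothesis besides compactness.

\medskip\noindent{\bf Theorem \ref{obs}} (short form). {\it There is a real analytic map $\Phi(\J_1',\J_2',h)\in W$, defined for $\J_i'$ close to $\J_i$ in $C^\alpha$ and small $h\in H^{0,1}(I_+)\oplus H^{0,1}(I_-)$, with the following property. A small isotopy of $\J_2'$ is a partner of $\J_1'$ if and only if $\Phi(\J_1',\J_2',h)=0$ for some small $h$.}

\medskip\noindent
Together with the Kuranishi family of $\J_2$, this reduces the existence of a nearby partner to finitely many equations in finitely many unknowns (Corollary \ref{kur}). It also gives the following stability theorem.

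\medskip\noindent{\bf Theorem \ref{stab}.} {\it If $\J_2$ has a transversal family, then $\J_1$ is stable, and every generalized complex structure in a $C^\alpha$-neighbourhood of $\J_1$ has a partner. Conversely, if $\J_1$ is stable and both maps $H^2(M,\R)\to H^{0,2}(I_\pm)$ are onto, then $\J_2$ has a transversal family.}

\medskip\noindent
The extra condition in the converse holds in real dimension four, and whenever $I_\pm$ admit K\"ahler metrics. We do not know whether it can be dropped. Without it, Theorem \ref{obs} is the exact criterion.

A transversal family exists if $\J_2$ is defined by a closed pure spinor with values in a flat Hermitian line bundle. In that case the partner can be chosen as a real analytic function on a whole neighbourhood of $\J_1$ (Theorem \ref{flat}). Goto's theorem is the restriction of this statement to the trivial line bundle and to an analytic disk. Transversal families also exist when $W=0$, and for the standard structures on compact Lie groups. In dimension four the answer is complete.

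\medskip\noindent{\bf Theorem \ref{four}.} {\it On a compact $4$-manifold $\J_1$ is stable, unless $(\J_1,\J_2)$ is a $B$-field transform of $(\J_\omega,\J_I)$ for a K\"ahler surface $(M,I,\omega)$ of general type with $p_g>0$. In that case $\J_1$ is stable if and only if there is a smooth family of complex structures through $I$ whose Kodaira--Spencer classes, contracted with $\omega$, span $H^{0,2}(I)$ over $\R$.}

\medskip\noindent
Some hypothesis is needed for stability. On a quintic surface there are deformations of $\J_\omega$ with no partner at all. On the product of two Inoue surfaces stability fails although $\J_2$ has a closed pure spinor with values in a flat, topologically trivial line bundle. Thus the word ``Hermitian'' cannot be omitted above.

In section 1 we express the commutation of $\J_1'$ and $\J_2'$ as the vanishing of two $(0,2)$-forms. This uses the differences of Dirac structures of Gualtieri \cite{Gu4}. In section 2 we remove one such form by an exact $2$-form, up to a harmonic remainder, and we prove that the vanishing of the remainder is invariant under isotopies. The first of these steps is a variant of the rigidity theorem of Bailey, Cavalcanti and van der Leer Dur\'an \cite[Theorem 3.4]{BCD} for holomorphic Poisson structures. Section 3 contains the main theorems. The two equations can be solved independently, because imaginary $2$-forms act independently on the two differences. This observation is from \cite[Proposition 4.6]{Gu4}, where it is applied to pairs which already commute. Section 4 supplies the existence and regularity lemma used in sections 2 and 3. Section 5 contains the applications and the counterexamples.

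\section{Dirac structures and generalized K\"ahler structures}

\subsection{Dirac structures and isotopies}
Let $M$ be a compact connected manifold of dimension $2n$ with a closed real $3$-form $H$. On $T\oplus T^*$ we use the projection $\pi$ to $T$, the pairing $\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X)$, and the bracket
\[
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-i_Yd\xi-i_Yi_XH,
\]
which is the derived bracket of $d_H=d+H\w$. See \cite{Gu1,Gu2} for the basic facts.

A \emph{Lagrangian} is a maximal isotropic subbundle $L$ of $(T\oplus T^*)\otimes\C$. It is \emph{Dirac} if it is smooth and involutive, and then it is a Lie algebroid with differential $d_L$. We identify a generalized complex structure $\J$ with its $i$-eigenbundle, a Dirac structure $L$ with $L\cap\ol L=0$. Lagrangians near $L$ are graphs over $L$, which defines their $C^\alpha$ and $C^\infty$ topologies.

The \emph{velocity} of a path $L_t$ is the $2$-form on $L_t$ given by $\dot L(v,v')=\la\dot v,v'\ra$, where $v(t)\in L_t$. It is $d_L$-closed for a path of Dirac structures. For a complex $2$-form $\beta$ put $e^\beta L=\{X+\xi+i_X\beta: X+\xi\in L\}$. If $\beta$ is closed and $L$ is Dirac, then $e^\beta$ is an isomorphism of Lie algebroids. The velocity of $e^{\beta_t}L_t$ is $\dot L+\pi^*\dot\beta$.

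A smooth family $u_t$, $0\le t\le1$, of real sections of $T\oplus T^*$ generates an \emph{isotopy}. This is the family $\gamma_t$ of automorphisms of the pairing and the bracket, covering diffeomorphisms, with $\gamma_0=\mathrm{id}$ and $\pa_t(\gamma_tv)=-[u_t,\gamma_tv]$. Isotopies form a group. The next two lemmas are the usual Moser argument.

\begin{lemma}\label{iso}
A path of Dirac structures satisfies $L_t=\gamma_tL_0$ if and only if $\dot L_t=d_{L_t}\la u_t,\cdot\,\ra$.
\end{lemma}
\begin{proof}
For sections $v,v'$ of a Dirac structure $L$ we have $(d_L\la u,\cdot\,\ra)(v,v')=-\la[u,v],v'\ra$. Since $\pa_t(\gamma_t^{-1}v_t)=\gamma_t^{-1}(\dot v_t+[u_t,v_t])$, the condition says that $\gamma_t^{-1}L_t$ has velocity zero.
\end{proof}

\begin{lemma}\label{moser}
Let $\xi$ be a purely imaginary $1$-form such that $L_t=e^{t\,d\xi}L$ is a generalized complex structure $\J_t$ for $0\le t\le1$. Then $L_t=\gamma_tL$ for the isotopy generated by $u_t=i\J_t\xi$.
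\end{lemma}
\begin{proof}
The section $u_t$ is real. For $v\in L_t$ we have $\la u_t,v\ra=-i\la\xi,\J_tv\ra=\la\xi,v\ra$. Hence $d_{L_t}\la u_t,\cdot\,\ra=\pi^*d\xi=\dot L_t$.
\end{proof}

\subsection{Generalized K\"ahler structures}
From now on $(\J_1,\J_2)=(L_1,L_2)$ is a generalized K\"ahler structure: the $\J_i$ commute and $-\la\J_1\J_2\,\cdot,\cdot\,\ra$ is positive definite. Put
\[
\ell_+=L_1\cap L_2,\qquad \ell_-=L_1\cap\ol L_2 .
\]
Then $L_1=\ell_+\oplus\ell_-$ and $L_2=\ell_+\oplus\ol\ell_-$. The map $\pi$ identifies the Lie algebroid $\ell_\pm$ with the bundle $T^{0,1}_\pm$ of a complex structure $I_\pm$. Both $I_\pm$ are orthogonal for one Riemannian metric $g$ \cite{Gu2}.

For $2$-forms $\e_i$ on $L_i$ we define pairs of $(0,2)$-forms
\[
\rho_1(\e_1)=(\e_1|_{\ell_+},\ \e_1|_{\ell_-}),\qquad
\rho_2(\e_2)=(\e_2|_{\ell_+},\ \ol{\e_2}|_{\ell_-}).
\]
If $\e_i$ is $d_{L_i}$-closed, then $\rho_i(\e_i)$ has a Dolbeault class $r_i(\e_i)\in W$. We regard $W$ as a real vector space.

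\begin{definition}
A smooth family of generalized complex structures $L_2^s$, with $s$ near $0$ in $\R^m$ and $L_2^0=L_2$, is \emph{transversal} if $r_2$ maps its velocities at $s=0$ onto $W$. The structure $\J_1$ is \emph{stable} if, for every $k$ and every smooth family of generalized complex structures $L_1^t$, with $t$ near $0$ in $\R^k$ and $L_1^0=L_1$, there is for small $t$ a smooth family of partners $L_2^t$ with $L_2^0=L_2$.
\end{definition}

\subsection{Differences of Dirac structures}
If $L,L'$ are Lagrangians with $\pi L+\pi L'=T_\C$, their difference is the Lagrangian
\[
L-L'=\{X+\xi-\xi' : X+\xi\in L,\ X+\xi'\in L'\}.
\]
The map $\pi$ identifies $L\cap L'$ with $(L-L')\cap T_\C$. If $L,L'$ are Dirac, then $L-L'$ is Dirac for the $3$-form zero \cite[\S2]{Gu4}. It is the fibre product of the Lie algebroids $L,L'$ over $T_\C$, with projections $p,p'$. Along a path, direct differentiation gives
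\begin{equation}\label{veldiff}
(L-L')^{\cdot}=p^*\dot L-p'^*\dot L'.
\end{equation}

Since $\pi\ell_\pm+\pi\ol\ell_\pm=T_\C$, we can form $D_+=L_1-L_2$ and $D_-=L_1-\ol L_2$. They satisfy $D_\pm\cap T_\C=T^{0,1}_\pm$.

Let $(D,I)$ be either of the pairs $(D_\pm,I_\pm)$. By isotropy the covector part of any element of $D$ has type $(1,0)$. So $D$, and every Lagrangian $D'$ near it, is the graph of a map $T^{0,1}\oplus T^{*1,0}\to T^{1,0}\oplus T^{*0,1}$. The element of $D'$ over $X\in T^{0,1}$ has the form
\[
e_X=X+\mu X+i_Xb,\qquad \mu=\mu(D')\in\Omega^{0,1}(T^{1,0}),\quad b=b(D')\in\Omega^{0,2}.
\]
Both $\mu$ and $b$ vanish for $D'=D$. We have $D'\cap T_\C=\{e_X:i_Xb=0\}$, and along any path
\begin{equation}\label{bdot}
\dot b(X,Y)=\dot D'(e_X,e_Y).
\end{equation}
For Lagrangians $L_i'$ near $L_i$ put $b_+=b(L_1'-L_2')$ and $b_-=b(L_1'-\ol{L_2'})$.

\begin{lemma}\label{bpm}
Generalized complex structures $L_1',L_2'$ which are $C^0$-close to $L_1,L_2$ form a generalized K\"ahler pair if and only if $b_+=b_-=0$. The derivative of $(b_+,b_-)$ at $(L_1,L_2)$ is $\rho_1(\dot L_1)-\rho_2(\dot L_2)$.
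\end{lemma}
\begin{proof}
The equations $b_\pm=0$ say that $L_1'\cap L_2'$ and $L_1'\cap\ol{L_2'}$ have rank $n$. In general these ranks are at most $n$. So the equations hold exactly when the two intersections span $L_1'$, that is, when $\J_1'$ and $\J_2'$ commute. Positivity is an open condition. The derivative is given by (\ref{veldiff}) and (\ref{bdot}).
\end{proof}

\section{Deformations of the difference}

In this section $(D,I)$ is one of the pairs $(D_\pm,I_\pm)$, and the bracket is untwisted. We fix Hermitian metrics on the bundles $\w^{0,q}$ and a volume form. We write $\bH$ and $G$ for the harmonic projection and the Green operator of $\db$, and $\|\cdot\|$, $\|\cdot\|_1$ for the norms of $L^2$ and $W^{1,2}$.

Choose holomorphic coordinates. Write $e_j=V_j+\sum_lb_{jl}\,d\bar z^l$ for the element $e_X$ with $X=\pa/\pa\bar z^j$, where $V_j=X+\mu X$. Since $V_j\bar z^l$ is constant,
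\begin{equation}\label{br}
[e_j,e_k]=[V_j,V_k]+\sum_l(V_jb_{kl}-V_kb_{jl})\,d\bar z^l+db_{jk},\qquad [V_j,V_k]\in T^{1,0}.
\end{equation}

\begin{lemma}\label{bianchi}
Let $D'$ be a Dirac structure sufficiently $C^0$-close to $D$. If $b=b(D')$ is orthogonal to $\im\db$, then $\|b\|_1\le C\|\bH b\|$.
\end{lemma}
\begin{proof}
By (\ref{br}), the equation $\la[e_j,e_k],e_l\ra=0$ reads $V_jb_{kl}+V_kb_{lj}+V_lb_{jk}=0$. Hence $|\db b|\le C|\mu|\,|\pa b|$. As $\db^*b=0$, the elliptic estimate gives
\[
\|b\|_1\le C(\|\db b\|+\|\bH b\|)\le C'\|\mu\|_{C^0}\|b\|_1+C\|\bH b\|.
\]
The first term on the right is absorbed when $\mu$ is small.
\end{proof}

For a $(0,1)$-form $u$ let $F(u)=d(u-\bar u)$. This is an exact imaginary $2$-form with $(0,2)$-part $\db u$.

\begin{proposition}\label{gauge}
For every Lagrangian $D'$ in a $C^\alpha$-neighbourhood of $D$ there is a $(0,1)$-form $c=c(D')\in\im\db^*$, with $F(c)$ small in $C^\alpha$, such that $b(e^{F(c)}D')$ is orthogonal to $\im\db$. It is real analytic in $D'$, and $c=0$ if $b(D')=0$. The map $D'\mapsto c$ preserves smoothness, smooth families and $C^\infty$-convergence.
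\end{proposition}
\begin{proof}
Put $Pq=F(\db^*Gq)$ for $q\in\Omega^{0,2}$. This is a pseudodifferential operator of order zero, and $(Pq)^{0,2}=\Pi'q$, where $\Pi'$ is the orthogonal projection onto $\im\db$. For an imaginary $2$-form $F$ put
\[
N(D',F)=F^{0,2}-b(e^FD').
\]
Then $N(D,0)=0$, and $\pa_FN(D,0)=0$ by (\ref{bdot}). Lemma \ref{fix} gives a unique small solution of $F=PN(D',F)$, with the stated dependence on $D'$. It is zero if $b(D')=0$. Put $c=\db^*GN(D',F)$, so that $F=F(c)$. Then
\[
F^{0,2}=\Pi'N(D',F)=F^{0,2}-\Pi'b(e^FD'),
\]
and therefore $\Pi'b(e^FD')=0$.
\end{proof}

For a small harmonic $(0,1)$-form $h$ we define
\begin{equation}\label{phi}
u(D',h)=h+c(e^{F(h)}D'),\qquad \varphi(D',h)=\bH\,b\big(e^{F(u(D',h))}D'\big)\in H^{0,2}(I).
\end{equation}
If $D'$ is Dirac, Lemma \ref{bianchi} shows that $\varphi(D',h)=0$ if and only if $b(e^{F(u)}D')=0$. The derivative of $\varphi$ at $(D,0)$ is $\bH\dot b$, since $\bH\db\dot u=0$.

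The parameter $h$ makes the vanishing of $\varphi$ invariant under isotopies.

\begin{proposition}\label{inv}
There are $\delta,C>0$ and a $C^\alpha$-neighbourhood of $D$ with the following property. Let $D_t$, $0\le t\le1$, be a smooth path of Dirac structures in it, with $b(D_0)=0$ and $\dot D_t=d_{D_t}\lambda_t$ for a smooth family of sections $\lambda_t$ of $D_t^*$. If $l=\int_0^1\|\lambda_t\|\,dt\le\delta$, then $\varphi(D_1,h)=0$ for some $h$ with $\|h\|\le Cl$.
\end{proposition}
\begin{proof}
For each $t$ and each small $h$ let $u=u(D_t,h)$ and $\Delta=e^{F(u)}D_t$. Let $\mu,b,e_X$ refer to $\Delta$, and regard $\lambda_t$ as a section of $\Delta^*$. Consider the following equations for a $(0,1)$-form $v$ and a complex function $f$ modulo constants:
\begin{equation}\label{lin}
v(X)-\bar v(\mu X)-df(X+\mu X)=-\lambda_t(e_X)\quad(X\in T^{0,1}),\qquad \db^*v=0.
\end{equation}
For $\mu=0$ this is the Hodge decomposition. As $\mu$ is small in $C^0$, there is a unique solution in $L^2\times W^{1,2}$, and $\|v\|\le C\|\lambda_t\|$. Eliminating $v$ gives a second order elliptic system for $f$ with smooth coefficients. So $v$ and $f$ are smooth, and they depend smoothly on $(t,h)$.

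Let $h(t)$ solve the ordinary differential equation $\dot h=\bH v(t,h)$, $h(0)=0$. It satisfies $\|h\|\le Cl$, so it exists on $[0,1]$ if $\delta$ is small. We now evaluate everything along $h(t)$. Put
\[
z=\dot u-v,\qquad \nu=\lambda_t+\pi^*(v-\bar v)-d_\Delta f .
\]
Then $z\in\im\db^*$, and $\nu(e_X)=0$ by (\ref{lin}). Moreover $\dot\Delta=d_\Delta\nu+\pi^*F(z)$. By (\ref{bdot}),
\[
\dot b_{jk}=-\nu([e_j,e_k])+F(z)(V_j,V_k).
\]
By (\ref{br}), $[e_j,e_k]$ is the element of $\Delta$ over $\pa b_{jk}\in T^{*1,0}$. Consequently
\begin{equation}\label{est}
\|\dot b-\db z\|\le C_1\|b\|_1+C\|\mu\|_{C^0}\|z\|_1,
\end{equation}
where $C_1$ may depend on the path but $C$ does not.

Now $\dot b$ is orthogonal to $\im\db$, so $\|\db z\|$ is at most the left side of (\ref{est}). Also $\|z\|_1\le C\|\db z\|$, because $z\in\im\db^*$. Since $\mu$ is small, we obtain $\|z\|_1\le C_2\|b\|_1$, and then $\|\dot b\|\le C_3\|b\|_1$. By Lemma \ref{bianchi}, the function $\varphi=\varphi(D_t,h(t))$ satisfies $\|\dot\varphi\|\le C_4\|\varphi\|$. It vanishes at $t=0$, hence for all $t$.
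\end{proof}

\section{The obstruction and the stability theorems}

\begin{theorem}\label{obs}
Let $(L_1,L_2)$ be a generalized K\"ahler structure on a compact manifold. There are $C^\alpha$-neighbourhoods $U_i$ of $L_i$ in the space of Lagrangians, a ball $\mathcal B\subset H^{0,1}(I_+)\oplus H^{0,1}(I_-)$ about $0$, constants $\delta,C>0$, and a real analytic map
\[
\Phi:U_1\times U_2\times\mathcal B\to W,\qquad\Phi(L_1,L_2,0)=0,
\]
such that the following hold for generalized complex structures $L_i'\in U_i$.
\begin{enumerate}
\item[(1)] If $\Phi(L_1',L_2',h)=0$, there is an isotopy $\gamma_t$ such that $(L_1',\gamma_1L_2')$ is generalized K\"ahler. The isotopy is trivial at $(L_1,L_2,0)$. It depends continuously on $(L_1',L_2',h)$ in $C^\infty$, and smoothly in smooth families.
\item[(2)] Let $\gamma_t$ be an isotopy with $\gamma_tL_2'\in U_2$ for all $t$, whose generator satisfies $l=\int_0^1\|u_t\|dt\le\delta$. If $(L_1',\gamma_1L_2')$ is generalized K\"ahler, then $\Phi(L_1',L_2',h)=0$ for some $h$ with $\|h\|\le Cl$.
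\item[(3)] Along paths of generalized complex structures, the derivative of $\Phi$ at $(L_1,L_2,0)$ is $r_1(\dot L_1)-r_2(\dot L_2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{stab}
Let $(\J_1,\J_2)$ be a generalized K\"ahler structure on a compact manifold.
\begin{enumerate}
\item[(1)] If $\J_2$ has a transversal family, then $\J_1$ is stable. Moreover every generalized complex structure $\J_1'$ in a $C^\alpha$-neighbourhood of $\J_1$ has a partner, which tends to $\J_2$ in $C^\infty$ as $\J_1'$ tends to $\J_1$ in $C^\infty$.
\item[(2)] If both maps $H^2(M,\R)\to H^{0,2}(I_\pm)$ are onto and $\J_1$ is stable, then $\J_2$ has a transversal family.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{flat}
Let $(L_1,L_2)$ be a generalized K\"ahler structure on a compact manifold. Suppose that $L_2$ is the annihilator of a nowhere vanishing $d_H$-closed form $\psi$ with values in a flat Hermitian line bundle. Then $L_2$ has a transversal family. Moreover there is a real analytic map $L_1'\mapsto\psi'$, from a $C^\alpha$-neighbourhood of $L_1$ to the $C^\alpha$ forms with values in this bundle, which sends $L_1$ to $\psi$ and has the following property. If $L_1'$ is a generalized complex structure, then $\psi'$ is a smooth $d_H$-closed pure spinor, and its annihilator is a partner of $L_1'$.
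\end{theorem}

\begin{proof}[Proof of Theorem \ref{obs}]
Let $\varphi_\pm$ be the maps (\ref{phi}) for $D_\pm$, and define
\[
\Phi(L_1',L_2',h_+,h_-)=\big(\varphi_+(L_1'-L_2',h_+),\ \varphi_-(L_1'-\ol{L_2'},h_-)\big).
\]
Part (3) follows from Lemma \ref{bpm} and the formula for the derivative of $\varphi$.

Suppose that $\Phi=0$. By section 2 there are smooth imaginary $1$-forms $\xi_\pm$, with $d\xi_\pm$ small, such that
\[
b\big(e^{d\xi_+}(L_1'-L_2')\big)=0,\qquad b\big(e^{d\xi_-}(L_1'-\ol{L_2'})\big)=0.
\]
Put $L_1''=e^{d(\xi_-+\xi_+)/2}L_1'$ and $L_2''=e^{d(\xi_--\xi_+)/2}L_2'$. Since $\ol{\xi_\pm}=-\xi_\pm$,
\[
L_1''-L_2''=e^{d\xi_+}(L_1'-L_2'),\qquad L_1''-\ol{L_2''}=e^{d\xi_-}(L_1'-\ol{L_2'}).
\]
By Lemma \ref{bpm} the pair $(L_1'',L_2'')$ is generalized K\"ahler. Lemma \ref{moser} gives isotopies $\gamma^{(i)}_t$ with $L_i''=\gamma_1^{(i)}L_i'$. Then $\gamma_t=(\gamma_t^{(1)})^{-1}\gamma_t^{(2)}$ has the property in (1). Its dependence on the data follows from Proposition \ref{gauge} and from the dependence of flows on parameters.

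For (2) consider the paths $L_1'-\gamma_{1-t}L_2'$ and $L_1'-\gamma_{1-t}\ol{L_2'}$. By Lemma \ref{bpm} they start at structures with $b=0$. By Lemma \ref{iso} and (\ref{veldiff}), their velocities are the Lie algebroid differentials of $\lambda_t=p'^*\la u_{1-t},\cdot\,\ra$. Proposition \ref{inv}, applied to each path, gives $h_+$ and $h_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
(1) Restrict the transversal family $L_2^s$ to a subspace which $r_2$ maps isomorphically onto $W$. By Theorem \ref{obs}(3) and the implicit function theorem, the equation $\Phi(L_1',L_2^s,0)=0$ has a solution $s=s(L_1')$. It is a smooth function on a $C^\alpha$-neighbourhood of $L_1$, with $s(L_1)=0$. Now apply Theorem \ref{obs}(1).

(2) Let $F$ and $F'$ range over small elements of a space of real closed forms representing $H^2(M,\R)$. Write $F_\pm$ for the class of $F$ in $H^{0,2}(I_\pm)$. By stability, $e^{iF}L_1$ has a smooth family of partners $L_2^F$. By Lemma \ref{bpm}, the velocity of this family in the direction $F$ has image $(iF_+,iF_-)$ under $r_2$. The velocity of $e^{iF'}L_2$ has image $(iF'_+,-iF'_-)$. So $r_2$ maps the velocities of the family $e^{iF'}L_2^F$ to the classes $(i(F+F')_+,\,i(F-F')_-)$, and these fill $W$.
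\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Identify $\ol L_2$ with $L_2^*$ by the pairing. Clifford multiplication on $\psi$ identifies $\bigoplus_kA^k$, where $A^k=\Gamma(\w^kL_2^*)$, with the forms with values in the line bundle. The splitting $L_2=\ell_+\oplus\ol\ell_-$ gives a bigrading $A^{p,q}$, and
\[
d_H=d_++d_-+\delta_++\delta_-
\]
with bidegrees $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$. As $\psi$ is closed, $d_++d_-$ is the differential $d_L$ of $L=L_2$. In particular $(A^{\bullet,0},d_+)$ is the Dolbeault complex of $I_+$, and $(A^{0,\bullet},d_-)$ is the conjugate of that of $I_-$.

We use the generalized K\"ahler identities \cite{Gu3} (see also \cite{Ca1}). For the natural $L^2$ product the $A^{p,q}$ are orthogonal, $\delta_+$ and $\delta_-$ agree up to sign with $d_+^*$ and $d_-^*$, and the four operators have the same Laplacian. These identities are local, so they hold with flat Hermitian coefficients. In this proof $\bH$ and $G$ refer to the common Laplacian. Put $\delta=\delta_++\delta_-$ and $Q=\frac12d_L^*G$. The identities and $d_H^2=0$ give
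\[
d_LQ+Qd_L=1-\bH,\qquad \delta^2=0,\qquad \delta d_L=-d_L\delta,\qquad \delta Q=-Q\delta,\qquad\bH\delta=0.
\]

\emph{Step 1: closed spinors.} This step is the Bogomolov--Tian--Todorov argument, which was adapted to pure spinors in \cite{Go2,Li}. Let $f\in A^0$ and $\chi\in A^2$ be smooth and small in $C^0$. Put $\e=\chi/(1+f)$ and
\[
\psi'=(1+f)e^\e\psi=(1+f+\chi+\chi_4+\chi_6+\cdots)\psi,\qquad\chi_4=\frac{\chi^2}{2(1+f)},
\]
where $\chi_k\in A^k$. We claim that $d_H\psi'=0$ if, for some $a\in A^2$ with $d_La=0$,
\begin{equation}\label{btt}
f=-Q\delta a,\qquad\chi=a-Q\delta\chi_4 .
\end{equation}

If $v_1,v_2,v_3$ annihilate $\psi'$, the derived bracket formula gives $v_3v_2v_1d_H\psi'=-\la v_3,[v_1,v_2]\ra\psi'$. So any product of four such elements kills $d_H\psi'$. Hence $d_H\psi'=e^\e(R_1+R_3)\psi$ with $R_k\in A^k$. From (\ref{btt}) we get $d_Lf=-\delta a$ and $\delta\chi=\delta a$, so $R_1=d_Lf+\delta\chi=0$. Comparing degrees three and five then gives $R_3=d_L\chi+\delta\chi_4$ and $\e R_3=d_L\chi_4+\delta\chi_6$. Therefore
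\[
R_3=(1-d_LQ)\delta\chi_4=-Q\delta d_L\chi_4=-Q\delta(\e R_3).
\]
The operator $Q\delta$ is bounded on $L^2$ and $\e$ is small. So $R_3=0$, which proves the claim.

The annihilator $L_\e$ of $\psi'$ is $\{v-i_v\e:v\in L_2\}$, so its velocity at $\e=0$ is $-\dot\e$. Let $a$ range over the small harmonic elements of $A^{2,0}\oplus A^{0,2}$, which represent $W$. Then $f=0$, and Lemma \ref{fix} solves (\ref{btt}). The resulting family $L_\e$ is transversal.

\emph{Step 2: commutation.} For $y\in A^2$ let $y^\circ$ be its component in $A^{2,0}\oplus A^{0,2}$. On this space let $\Pi$ be the orthogonal projection onto $\ker d_+\oplus\ker d_-$, and define
\[
S(q_+,q_-)=\bH(q_++q_-)+d_L(d_+^*Gq_++d_-^*Gq_-).
\]
Then $S$ has order zero, $d_LS=0$ and $(Sq)^\circ=\Pi q$. Let
\[
\mathsf b=(b_+,\ol{b_-})(L_1',L_\e)\in A^{2,0}\oplus A^{0,2}.
\]
By Lemma \ref{bpm}, its derivative with respect to $\e$ at $(L_1,0)$ is $\dot\e^\circ$. We solve (\ref{btt}) for $(f,\chi)$ with
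\[
a=S\big(\chi^\circ-\mathsf b+(Q\delta\chi_4)^\circ\big).
\]
The right sides of (\ref{btt}) are then operators of order zero applied to $N=(\chi^\circ-\mathsf b,\chi_4)$. The map $N$ and its derivative in $(f,\chi)$ vanish at $(L_1,0,0)$. So Lemma \ref{fix} gives a solution, real analytic in $L_1'$ and smooth when $L_1'$ is smooth. Applying $y\mapsto\Pi y^\circ$ to the second equation of (\ref{btt}) yields $\Pi\mathsf b=0$.

Now let $L_1'$ be a generalized complex structure. By Step 1, $\psi'$ is closed, so $L_\e$ is a generalized complex structure. The forms $b_\pm$ are orthogonal to $\ker\db$. Lemma \ref{bianchi}, for the present inner products, gives $b_\pm=0$. Lemma \ref{bpm} finishes the proof.
\end{proof}

The structure $L_2$ has a Kuranishi family $\{L_2^k\}_{k\in Z}$, where $Z$ is an analytic subset of a ball in $H^2(L_2)$; see \cite{Gu1}, and \cite{CP} for the analytic details. The construction shows that it is complete in the following sense. If generalized complex structures $L^{(m)}$ tend to $L_2$ in $C^\infty$, then for large $m$ we have $L^{(m)}=\gamma_1^{(m)}L_2^{k_m}$, where $k_m\to0$ and the generators of the isotopies $\gamma^{(m)}_t$ tend to zero in $C^\infty$. Parts (1) and (2) of Theorem \ref{obs} now give the following corollary, which is not used later.

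\begin{corollary}\label{kur}
Let $L_1^{(m)}$ be generalized complex structures tending to $L_1$ in $C^\infty$. For large $m$ they have partners tending to $L_2$ in $C^\infty$ if and only if there are $(k_m,h_m)\in Z\times\mathcal B$, tending to $0$, with $\Phi(L_1^{(m)},L_2^{k_m},h_m)=0$ for large $m$.
\end{corollary}

\section{Existence and regularity}

It remains to prove the lemma used to solve our equations. Let $E_0,E_1,E_2$ be real vector bundles over $M$. Let $P:\Gamma(E_2)\to\Gamma(E_1)$ be a classical pseudodifferential operator of order at most zero. Let $N$ be a fibre preserving map from a neighbourhood of the zero section of $E_0\oplus E_1$ to $E_2$. We assume that locally $N$ is a rational function of the fibre variables, with smooth coefficients and nonvanishing denominator. The maps $N$ above have this form, since sums, differences and graphs of Lagrangians are obtained by solving linear equations of constant rank.

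\begin{lemma}\label{fix}
Suppose that $N(0,0)=0$ and $\pa_vN(0,0)=0$. For $x$ small in $C^\alpha(E_0)$, the equation $v=PN(x,v)$ has a unique small solution $v(x)\in C^\alpha(E_1)$, and $v(x)$ is real analytic in $x$. If $x$ is also smooth, then so is $v(x)$. On smooth sections, $x\mapsto v(x)$ is continuous in $C^\infty$ and takes smooth families to smooth families.
\end{lemma}
\begin{proof}
Since $C^\alpha$ is a Banach algebra, $N$ induces a real analytic map on $C^\alpha$ sections. Operators of order zero are bounded on $C^\alpha$ \cite{Ta}. So there is a ball such that, for all small $x$, the map $v\mapsto PN(x,v)$ is a contraction of it into the ball of half the radius. This gives existence and uniqueness. Analyticity follows from the implicit function theorem.

Let $x$ be smooth, and let $X_1,\dots,X_k$ be vector fields. Lift their flows to the bundles by parallel transport. For $\tau\in\R^k$ let $R_\tau$ be the composition of the pullbacks by these flows at the times $\tau_1,\dots,\tau_k$. Then $v_\tau=R_\tau v(x)$ solves
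\[
v_\tau=P_\tau N_\tau(R_\tau x,v_\tau),\qquad P_\tau=R_\tau PR_\tau^{-1},
\]
where $N_\tau$ is the transported map. Commutators with the operators $\nabla_{X_j}$ preserve the class of pseudodifferential operators of order at most zero. Hence $P_\tau$ is smooth in $\tau$ for the operator norm on $C^\alpha$. Also $N_\tau$ and $R_\tau x$ are smooth in $\tau$.

For small $\tau$ the transported map is still a contraction of the same ball, and $v_\tau$ lies in that ball. By uniqueness and the implicit function theorem, $\tau\mapsto v_\tau$ is a smooth map to $C^\alpha$. Thus $\nabla_{X_1}\cdots\nabla_{X_k}v(x)$ belongs to $C^\alpha$, and it depends continuously on $x\in C^\infty$. For a smooth family $x_t$, the same argument applies with the parameters $(\tau,t)$.
\end{proof}

\section{Applications}

\subsection{Vanishing of the obstruction, and compact Lie groups}
Theorems \ref{obs} and \ref{stab} immediately give the following.

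\begin{corollary}
Suppose that $H^{0,2}(I_+)=H^{0,2}(I_-)=0$. Then $\J_1$ and $\J_2$ are stable. Any two generalized complex structures which are sufficiently $C^\alpha$-close to $\J_1$ and $\J_2$ form a generalized K\"ahler pair after an isotopy of the second one.
\end{corollary}

This applies whenever $(M,I_\pm)$ are surfaces of class VII, Fano manifolds or projective toric manifolds.

Let $K$ be a compact connected Lie group of even dimension, with a bi-invariant metric $g$ and Cartan $3$-form $H$. Choose a maximal torus $T_K$ with Lie algebra $\mathfrak t$, a sum $\mathfrak n$ of positive root spaces, and a maximal isotropic subspace $\mathfrak a\subset\mathfrak t_\C$. The left translates of $\mathfrak a\oplus\mathfrak n$ form the bundle $T^{0,1}_+$ of a complex structure $I_+$. A second choice of data and right translations give $I_-$. These define a generalized K\"ahler structure with $\ell_\pm=\{X\pm gX:X\in T^{0,1}_\pm\}$ \cite{Gu2}.

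\begin{proposition}
For each of these structures, $\J_1$ and $\J_2$ are stable.
\end{proposition}
\begin{proof}
The map $K\to K/T_K$ is a holomorphic principal bundle for $I_+$, whose fibre is a complex torus. The higher direct images of $\mathcal O$ are trivial bundles, and $H^p(K/T_K,\mathcal O)=0$ for $p>0$. So restriction to a fibre identifies $H^{0,2}(I_+)$ with $\w^2\mathfrak a^*$.

Now vary $\mathfrak a$ among the maximal isotropic subspaces. The velocity of $L_2$ restricts to $\ell_+$ as $2g(\dot X,Y)$, and on $\mathfrak a$ this takes every value in $\w^2\mathfrak a^*$. The same holds for $I_-$, and the two variations are independent. Hence $\J_2$ has a transversal family. Exchanging $\J_1$ and $\J_2$ replaces $I_-$ by $-I_-$, which is a structure of the same kind.
\end{proof}

\subsection{Generalized K\"ahler structures on four-manifolds}
For a K\"ahler manifold $(M,I,\omega)$ with $H=0$, let $\J_\omega$ and $\J_I$ be the structures $e^{i\omega}T_\C$ and $T^{0,1}\oplus T^{*1,0}$. A form $\mu\in\Omega^{0,1}(T^{1,0})$ acts on forms as a derivation. Thus $(\mu\cdot\omega)(X,Y)=\omega(\mu X,Y)+\omega(X,\mu Y)$ for $X,Y\in T^{0,1}$. Consider the condition
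\begin{quote}
$(*)$ there is a smooth family of complex structures through $I$ whose Kodaira--Spencer forms $\mu$ give classes $[\mu\cdot\omega]$ spanning $H^{0,2}(I)$ over $\R$.
\end{quote}

\begin{lemma}\label{kah}
Let $(\J_1,\J_2)=(\J_\omega,\J_I)$. If $(*)$ holds, then $\J_1$ is stable. The converse is true if $H^0(M,\w^2T^{1,0})=0$.
\end{lemma}
\begin{proof}
Here $\ell_+$ and $\ol\ell_-$ consist of the elements $X\pm i\,i_X\omega$ with $X\in T^{0,1}$. A deformation of $L_2$ is the graph of a triple $(b,\mu,\sigma)$, where $\sigma$ is a bivector of type $(2,0)$. Its velocity restricts to $\ell_+$ and $\ol\ell_-$ as
\[
\dot b-\dot\sigma(\omega\,\cdot,\omega\,\cdot)\mp i\,\dot\mu\cdot\omega .
\]
Closed complex $2$-forms realize every class $[\dot b]$. So a family $L_2^s$, enlarged to $e^\beta L_2^s$, is transversal exactly when its classes $[\dot\mu\cdot\omega]$ span $H^{0,2}$. This proves the first assertion.

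Conversely, if $\J_1$ is stable, Theorem \ref{stab}(2) gives a transversal family. One component of the Maurer--Cartan equation is $\db\sigma+[\mu,\sigma]=0$ \cite{Gu1}. If there is no holomorphic bivector, then $\|\sigma\|_1\le C\|\db\sigma\|\le C'\|\mu\|_{C^1}\|\sigma\|_1$. So $\sigma=0$ for small $s$. The graph of $\mu$ is then $\pi L_2^s$, which is involutive. This gives the family required in $(*)$.
\end{proof}

\begin{theorem}\label{four}
Let $(\J_1,\J_2)$ be a generalized K\"ahler structure on a compact connected $4$-manifold. Then $\J_1$ is stable, unless $(\J_1,\J_2)$ is the transform by a real $2$-form of $(\J_\omega,\J_I)$, for a K\"ahler surface $(M,I,\omega)$ of general type with $p_g>0$. In that case $\J_1$ is stable if and only if $(*)$ holds.
\end{theorem}
\begin{proof}
The family $e^\beta L_2$, with $\beta$ a closed complex $2$-form, is transversal if the natural map
\[
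H^2(M,\C)\to H^{0,2}(I_+)\oplus H^{0,2}(-I_-)
\]
is onto. Suppose that it is not. By Serre duality there are holomorphic $2$-forms $\Omega_+$ for $I_+$ and $\Omega_-$ for $-I_-$, not both zero, with $\int\beta\w(\Omega_+-\Omega_-)=0$ for all closed $\beta$. So $\Omega_+-\Omega_-$ is exact. Each $\Omega_\pm$ is closed and is self-dual or anti-self-dual for $g$, hence harmonic. Therefore $\Omega_+=\Omega_-\ne0$. On the dense set where this form is nonzero, its kernel is the $(0,1)$-bundle of both $I_+$ and $-I_-$. Thus $I_-=-I_+$ everywhere.

It follows that $\pi L_1=T_\C$, so $L_1=e^{B+i\omega}T_\C$ with $B,\omega$ real. After transforming by $-B$, involutivity gives $H=0$ and $d\omega=0$. Put $I=I_+$. The bundles $\ell_+$ and $\ol\ell_-$ consist of the elements $X\pm i\,i_X\omega$ with $X\in T^{0,1}$. They are orthogonal, so $\omega$ has type $(1,1)$. By positivity $\omega$ is K\"ahler, and $(\J_1,\J_2)=(\J_\omega,\J_I)$, with $p_g>0$.

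A surface of general type has no holomorphic bivector. By Lemma \ref{kah}, it remains to prove $(*)$ in Kodaira dimensions $0$ and $1$. We use the classification of surfaces \cite{BHPV}. For a holomorphic $2$-form $\Omega$ we have $\omega\w\Omega=0$, and hence
\begin{equation}\label{dual}
\int(\mu\cdot\omega)\w\Omega=-\int\omega\w(\mu\cdot\Omega).
\end{equation}

In Kodaira dimension $0$, the surface is an iterated blow-up $p:M\to M_0$ of a K3 surface or a torus, and $p_g=1$. Blow up the Kuranishi family of $M_0$ successively along holomorphic sections. This gives a family of complex structures on $M$, whose holomorphic $2$-forms are the pullbacks of those on the fibres, $\Omega_s$. Up to sign, (\ref{dual}) is the derivative of $p_*[\omega]\cdot[\Omega_s]$. By the local Torelli theorem, the derivatives of $[\Omega_s]$ span $H^{1,1}(M_0)$ modulo $[\Omega_0]$. The $(1,1)$-class $p_*[\omega]$ has positive square, so it is nonzero. Hence (\ref{dual}) is a nonzero complex linear function of the direction, and $(*)$ holds.

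In Kodaira dimension $1$ there is an elliptic fibration $f$ of $M$. Choose a small disk $\triangle$ of regular values, and a nowhere vanishing vertical holomorphic vector field $v$ over it. For every compactly supported $(0,1)$-form $\eta$ on $\triangle$, the form $\mu=f^*\eta\otimes v$ satisfies $\db\mu=0$ and $[\mu,\mu]=0$. So any finite dimensional space of such forms defines a smooth family of complex structures. If $\Omega\neq0$, then $i_v\Omega=f^*\theta$ for a nonzero holomorphic $1$-form $\theta$ on $\triangle$. Up to sign, (\ref{dual}) equals
\[
\int_{\text{fibre}}\omega\ \cdot\int_\triangle\eta\w\theta,
\]
which is nonzero for a suitable $\eta$. By Serre duality the classes $[\mu\cdot\omega]$ fill $H^{0,2}$.
\end{proof}

\subsection{Failure of stability}
The first example shows that the exceptional case of Theorem \ref{four} contains unstable structures. The last step of its proof is the argument used to compare the K\"ahler and symplectic cones in \cite{Dr}.

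\begin{proposition}
Let $(M,I)$ be a compact surface with ample canonical bundle and a holomorphic $2$-form $\Omega\ne0$, for instance a smooth quintic. Let $\omega$ be a K\"ahler form in the class $-c_1(I)$, and put $\omega_t=\omega+t\operatorname{Re}\Omega$. For $t\ne0$ the structure $\J_{\omega_t}$ has no partner.
\end{proposition}
\begin{proof}
The form $\omega_t$ is symplectic and tames $I$. Suppose that a partner exists, with complex structures $I_\pm$ and metric $g$. By positivity, $\omega_t$ tames $I_+$ and $-I_-$. So $I$, $I_+$ and $I_-$ have the same orientation, and $c_1(I_+)=c_1(I)\neq0$. Since $b_1(M)$ is even and $b^+(M)\geq3$, the surface $(M,I_+)$ has $p_g>0$, and the intersection form on its real $(1,1)$-classes has exactly one positive direction \cite{BHPV}.

The canonical bundle of $I_+$ is nontrivial and has a nonzero section, so there is no holomorphic bivector. The tensor $[I_+,I_-]g^{-1}$ is the real part of a holomorphic bivector \cite{Hi}. Hence $I_\pm$ commute. Commuting orthogonal complex structures on $\R^4$ with the same orientation agree up to sign, and taming forces $I_-=-I_+$. As in the proof of Theorem \ref{four}, $\omega_t$ has type $(1,1)$ for $I_+$. Then $[\omega]=-c_1(I_+)$ and $[\operatorname{Re}\Omega]$ are real $(1,1)$-classes for $I_+$. They are orthogonal and both have positive square, which is a contradiction.
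\end{proof}

For the second example, let $\Sigma$ be an Inoue surface of type $S_M$ \cite{In}. It is the quotient of $\{(w,z)\in\C^2: y=\operatorname{Im}w>0\}$ by a group generated by translations which preserve $y$ and by a map $(w,z)\mapsto(\kappa w,\kappa'z)$, with $\kappa>1$ and $\kappa|\kappa'|^2=1$. Write $w=x+iy$ and $\tau=\frac i2dz\w d\bar z$. The forms
\[
\omega_1=y^{-2}dx\w dy,\qquad\omega_2=y\tau,\qquad H=-dx\w\tau,\qquad\theta=dy/y
\]
descend to $\Sigma$. On the covering, the pure spinors $\psi_1=dz\w e^{-i\omega_1}$ and $\psi_2=dw\w e^{-i\omega_2}$ are $d_H$-closed. Their annihilators descend, and at each point they form a direct sum of two K\"ahler structures. So they define a generalized K\"ahler structure on $\Sigma$, the one of \cite{AG}. The spinor $\psi_2$ takes values in a flat line bundle with holonomy generated by $\kappa$. This bundle is topologically trivial, since $\psi_2/y$ descends.

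\begin{proposition}
For the product structure on $\Sigma\times\Sigma$, the structure $\J_1$ is not stable. Thus Theorem \ref{flat} fails for flat line bundles which are not Hermitian, even topologically trivial ones.
\end{proposition}
\begin{proof}
The sections $V=y\,\pa/\pa\bar w$ and $\zeta=dw/y$ of $L_2$ are defined on $\Sigma$. They satisfy
\[
[V,\zeta]=-\tfrac i2\zeta,\qquad\theta(V)=\tfrac i2,\qquad u_+=V+\tfrac12\zeta\in\ell_+,\qquad u_-=V-\tfrac12\zeta\in\ol\ell_- .
\]
Moreover $V$ is divergence free for the volume form $\omega_1\w\omega_2$. We mark objects on the second factor by a prime, and integrate with the product volume form.

Suppose that the family $e^{it\,\theta\w\theta'}L_1$ has a smooth family of partners through $L_2$, with velocity $\e$ at $t=0$. For $v'\in\{V',\zeta'\}$, the equation $d_{L_2}\e(V,\zeta,v')=0$ reads
\[
V\big(\e(\zeta,v')\big)+(\pi v')\big(\e(V,\zeta)\big)+\tfrac i2\,\e(\zeta,v')=0 .
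\]
Integration gives $\int\e(\zeta,v')=0$. Likewise $\int\e(v,\zeta')=0$ for $v\in\{V,\zeta\}$. Therefore
\[
\int\e(u_+,u_+')=\int\e(V,V')=\int\e(u_-,u_-').
\]
On the other hand, Lemma \ref{bpm} gives $\e=i\,\theta\w\theta'$ on $\ell_+$ and $\e=-i\,\theta\w\theta'$ on $\ol\ell_-$. So $\e(u_\pm,u_\pm')=\mp i/4$, which is a contradiction.
\end{proof}

Since $\Sigma$ itself is stable by Theorem \ref{four}, stability is not preserved by products.

\end{document}
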